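\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sfv}{\mathsf v}

\title{Repeated averaging on Ramanujan graphs\\ and other spectral expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yao and Zhang recently proved that repeated averaging on a random regular graph of fixed degree has $L^1$ cutoff with a Gaussian profile. We prove that the same profile holds on all Ramanujan graphs, from every starting vertex and with no assumption on short cycles, and on random $d$-regular graphs in the whole range $3\le d\le n-1$. We also prove Gaussian cutoff on any sequence of graphs whose normalized second eigenvalue stays below $\lambda_*=0.6769\ldots$. This holds from almost every vertex, and from every vertex if the graphs are vertex-transitive. For regular graphs of diverging degree, $\lambda_*$ is the exact spectral threshold that guarantees cutoff. Finally, we construct Cayley expanders of growing degree without cutoff.
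\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a connected simple graph with $n$ vertices and maximum degree $d$. In repeated averaging, every edge carries an independent Poisson clock of rate $1/d$, and a ring replaces the masses at the two endpoints by their mean. We write $\P_v$ for the law of the process $(X_t)$ started from a unit mass at $v$, and study
\[
\Delta_t:=\|X_t-\one/n\|_1\in[0,2],\qquad \bar\Delta_t(v):=\E_v\Delta_t .
\]
Both are non-increasing in $t$. A sequence of graphs has \emph{cutoff at $t_n$ from every vertex} if, for each $\epsilon>0$, we have $\bar\Delta_{(1-\epsilon)t_n}(v)\to2$ and $\bar\Delta_{(1+\epsilon)t_n}(v)\to0$ uniformly in $v$. With $\Phi$ the standard normal distribution function, the distance to a Gaussian profile is measured by
\[
\Err_a(v;\kappa,\sigma):=\E_v\big|\Delta_{\tau_n(a)}-2\Phi(-a)\big|,
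\qquad
\tau_n(a):=\frac{\log n}{\kappa}+\frac{a\sigma}{\kappa^{3/2}}\sqrt{\log n}.
\]
Let $P=I-\mathcal L/d$, where $\mathcal L$ is the combinatorial Laplacian, and let $\lambda(G)$ be the second largest eigenvalue of $P$. The mean profile is $\E_vX_t=p_t(v,\cdot)$, where $p_t=e^{-t(I-P)/2}$ is the random walk kernel.

Cutoff was first proved on the complete graph by Chatterjee, Diaconis, Sly and Zhang \cite{CDSZ}. Sparse expanders were first reached by Yao and Zhang \cite{YZ}. To state their result, run the process on the infinite $d$-regular tree $\T_d$, $d\ge3$, and sample a vertex $W_t$ from $X_t$. They show that the limits along integer times
\[
\kappa_*(d):=\lim_{t\to\infty}\frac{\E[-\log X_t(W_t)]}{t},\qquad
\sigma(d)^2:=\lim_{t\to\infty}\frac{\Var(\log X_t(W_t))}{t}
\]
exist, and that
\begin{equation}\label{eq:YZ}
0<\kappa_*(d)<\frac{d-2}{2d}\log(d-1),\qquad \sigma(d)>0,\qquad \lim_{d\to\infty}\kappa_*(d)=\log2;
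\end{equation}
see \cite[Theorem 1.2, Proposition 4.1, Lemma 5.4, Proposition 6.6]{YZ}. Their main theorem says that, on a random $d$-regular graph with $d$ fixed, $\max_v\Err_a(v;\kappa_*(d),\sigma(d))\to0$ in probability.

That proof needs a fixed degree, at most one cycle in each ball of radius $\frac15\log_{d-1}n$, and estimates on the mixing of the random walk. This raises three questions.
\begin{enumerate}
\item Is the Ramanujan property alone enough, as it is for the random walk \cite{LP}?
\item What happens when the degree grows with $n$?
\item Does cutoff require any local structure?
\end{enumerate}
We answer all three. The only facts from \cite{YZ} that we use without proof are the two limits above and \eqref{eq:YZ}.

\subsection{Ramanujan graphs and random regular graphs}

Write $\rho_d=2\sqrt{d-1}/d$.

\begin{theorem}\label{thm:ram}
Let $G_n$ be a $d_n$-regular graph on $n$ vertices, where $3\le d_n\le n-1$. Assume one of the following:
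\begin{itemize}
\item[(i)] $\lambda(G_n)\le(1+(\log n)^{-\alpha})\rho_{d_n}$ for some fixed $\alpha>1/2$;
\item[(ii)] $G_n$ is uniformly random among simple $d_n$-regular graphs.
\end{itemize}
Then for every $a\in\R$,
\[
\max_v\Err_a\big(v;\kappa_*(d_n),\sigma(d_n)\big)\to0,
\]
in probability in case (ii). If we assume only $\lambda(G_n)\le\rho_{d_n}+o(1)$, there is still cutoff at $\log n/\kappa_*(d_n)$ from every vertex.
\end{theorem}

Case (i) contains all Ramanujan graphs, bipartite or not, and places no condition on the negative eigenvalues. Case (ii) with $d_n$ constant is the main theorem of \cite{YZ}.

\subsection{General graphs with a spectral gap}

For $0<\lambda<1$, put
\[
h(\lambda):=\sqrt{1-\lambda^2}\,\operatorname{artanh}\sqrt{1-\lambda^2}.
\]
This function is continuous and strictly decreasing, and $h(\rho_d)=\frac{d-2}{2d}\log(d-1)$. Define $\lambda_*=0.6769\ldots$ by $h(\lambda_*)=\log2$.

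\begin{theorem}\label{thm:gen}
Let $G_n$ be any graphs on $n$ vertices with $\limsup_n\lambda(G_n)<\lambda_*$. There are $\kappa_n,\sigma_n$, bounded away from $0$ and $\infty$, such that for every $a\in\R$,
\[
\frac1n\sum_v\Err_a(v;\kappa_n,\sigma_n)\to0 .
\]
In particular, on vertex-transitive graphs the Gaussian profile holds from every vertex.
\end{theorem}

The graphs need not be regular, sparse or locally tree-like. For example, it suffices that the Laplacian gap is at least a third of the maximum degree. The constants are given in \eqref{eq:const} in terms of the process up to time $O((\log\log n)^2)$. We prove the theorem under the weaker hypothesis of Definition~\ref{def:adm}.

\subsection{Sharpness of the spectral condition}

We say that a sequence \emph{has no cutoff} if there are constants $c>0$ and $0<c_1<c_2$ such that, for all large $n$,
\[
c\le\max_v\bar\Delta_t(v)\le2-c\qquad\text{for all }t\in[c_1\log n,c_2\log n].
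\]

\begin{theorem}\label{thm:sharp}
(a) Let $G_n$ be $d_n$-regular, with $d_n\to\infty$ and $\limsup_n\lambda(G_n)<\lambda_*$. Then there is cutoff at $\log_2n$ from every vertex. If $d_n\ge\exp((\log\log n)^3)$, then moreover $\max_v\Err_a(v;\log2,\log2)\to0$ for every $a$.

(b) For every $\lambda\in(\lambda_*,1)$, there is a sequence of regular graphs with diverging degree and $\lambda(G_n)\le\lambda$ that has no cutoff.
\end{theorem}

The complete graph in part (a) recovers the profile of \cite{CDSZ}. One might hope that symmetry makes the size of the gap irrelevant, so that all vertex-transitive expanders have cutoff. This is false when the degree may grow.

\begin{theorem}\label{thm:cayley}
There is a sequence of Cayley graphs with $\lambda(G_n)\le3/4$ that has no cutoff.
\end{theorem}

So the best possible constant in Theorem~\ref{thm:gen} lies between $\lambda_*$ and $3/4$. We do not settle the case of \emph{bounded-degree} vertex-transitive expanders with an arbitrarily small gap. Its random walk analogue is a well-known conjecture of Peres; see \cite{Alt}.

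\subsection{Ideas of the proofs}

\paragraph{Localization by a fractional moment.}
As in \cite{YZ}, we write $X_t(W_t)$ as a sum over paths and sort the paths by their excursions away from the size-biased walk $W$. We control excursions of all lengths at once, on $G$ itself, by an $\ell^{1+\epsilon}$ bound on the heat kernel. Long excursions are negligible whenever mass fragments at a rate below $h(\lambda)$. As a result, $-\log X_t(W_t)$ is a sum of local terms until it reaches $\log n$, and the martingale central limit theorem applies. A Poincar\'e inequality for the clocks takes the place of a two-walk limit theorem.

\paragraph{Forests in Ramanujan graphs.}
To identify the constants, we must show that short cycles contribute only $o(\sqrt{\log n})$. In a Ramanujan graph, the resolvent of the walk is almost extremal for the Alon--Boppana bound. We deduce that it selects a forest outside which the walk meets only $O(1)$ rings in time $(\log n)^{2/3}$.

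\subsection{Further discussion of related work}

Aldous and Lanoue \cite{AL} proved the $L^2$ contraction used below. General $L^1$ bounds appear in \cite{MGW}. Caputo, Quattropani and Sau proved cutoff on hypercubes and complete bipartite graphs \cite{CQS}, and $L^2$ cutoff on random regular graphs \cite{CQS26}.

Our closest source is \cite{YZ}. From it we take the polymer representation, the off-spine weights and their comparison with independent walks, the tail-switching of paths, and the passage from size-biased mass to $L^1$ distance.

The function $h$ comes from the sharp inequality between entropy and spectral radius of Gou\"ezel, Math\'eus and Maucourant \cite{GMM}. Lemma~\ref{lem:lq} is a finite $\ell^q$ version of it. Random walk cutoff is known on random regular graphs \cite{LS} and on Ramanujan graphs \cite{LP,Oza}. Recently Altschuler \cite{Alt} extended it to long-range expanders, using shortest-path forests to bound entropy. The scarcity of short cycles in Ramanujan graphs was studied in \cite{AGV,LyP}, and Lemma~\ref{lem:forest} is a finite quantitative statement of that kind. Our counterexamples borrow the planted slow region of \cite{LS2} and the rare long jumps of Pak's example \cite[Chapter 18]{LeP}.

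\paragraph{Organization of the remaining text}
Section~\ref{sec:pre} gives the setup. Section~\ref{sec:loc} proves localization, and Section~\ref{sec:crit} turns it into a criterion for the profile. Section~\ref{sec:gen} proves Theorems~\ref{thm:gen} and~\ref{thm:sharp}(a). Section~\ref{sec:tree} proves Theorem~\ref{thm:ram}. Section~\ref{sec:ex} contains the counterexamples.

\paragraph{Notations}
The size $n$ may run through any infinite set of integers. Positive constants $C,c$ may change from line to line. They may depend on parameters held fixed, but not on $n$, the degree or the starting vertex. Norms and inner products use counting measure.

\section{Preliminaries on polymers and the $L^1$ distance}\label{sec:pre}

In this section and the next we also allow $G=\T_d$, with $n=\infty$ and $\lambda(\T_d)=\rho_d$. Fix $\lambda\in(0,1)$ with $\lambda\ge\lambda(G)$, so that
\begin{equation}\label{eq:spec}
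\langle f,Pf\rangle\le\lambda\|f\|_2^2+\frac{1-\lambda}{n}\Big(\sum_xf(x)\Big)^2 .
\end{equation}

Let $\Pi\subset E\times(0,\infty)$ be the Poisson process of rings. A \emph{path} is a c\`adl\`ag map $\gamma:[s,t]\to V$ that jumps only across an edge that is ringing. A point $(e,r)\in\Pi$ with $s<r\le t$ is a \emph{ring of $\gamma$} if $\gamma(r-)\in e$. A path with $k$ rings has weight $w(\gamma)=2^{-k}$. Let $w_{s,t}(u,x)$ be the total weight of the paths from $(u,s)$ to $(x,t)$. These kernels are doubly stochastic, $w_{r,t}=w_{r,s}w_{s,t}$, and $X_t=w_{0,t}(v,\cdot)$ under $\P_v$.

The walk $W$ starts at $v$ and, at each of its rings, crosses the edge with probability $1/2$. Given $\Pi$, it follows a path $\gamma$ with probability $w(\gamma)$. Unconditionally, it has kernel $p_t$. Let $\cF_t$ be generated by $\Pi$ and $W$ up to time $t$, and let $N(s,t)$ count the rings of $W$ in $(s,t]$. These rings occur at rate $\deg(W_r)/d$, which lies in $[(1-\lambda)/2,1]$ by \eqref{eq:spec} applied to the indicator of a vertex. Define
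\[
L(s,t):=-\log w_{s,t}(W_s,W_t),\qquad H_t(v):=\E_vL(0,t),
\]
\[
J(r,s,t):=L(r,s)+L(s,t)-L(r,t).
\]
Given $\cF_s$, the variable $L(s,s+t)$ has the law of $L(0,t)$ under $\P_{W_s}$.

\begin{lemma}\label{lem:basic}
Let $r\le s\le t$.
\begin{itemize}
\item[(a)] $0\le L(r,t)\le N(r,t)\log2$ and $J(r,s,t)\ge0$.
\item[(b)] $\E_ve^{L(r,s)-L(r,t)}\le1$ and $\E_ve^{L(s,t)-L(r,t)}\le1$.
\item[(c)] For any initial profile of total mass $\mu$, we have $\E\|X_t-\mu\one/n\|_2^2\le e^{-(1-\lambda)t/2}\|X_0\|_2^2$. In particular, $\E_ve^{-L(0,t)}\le e^{-(1-\lambda)t/2}+1/n$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows by keeping one term in a sum over paths or over intermediate vertices. Given $\Pi$ and $W_r$, the two expectations in (b) are at most
\[
\sum_{u,x}w_{s,t}(u,x)w_{r,t}(W_r,x)=1\quad\text{and}\quad\sum_{u,x}w_{r,s}(W_r,u)w_{r,t}(W_r,x)=1 .
\]
Part (c) is due to \cite{AL}. It follows from \eqref{eq:spec} and
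\begin{equation}\label{eq:diss}
-\frac{\mathrm d}{\mathrm dt}\E\|X_t\|_2^2=\frac1{2d}\sum_{\{x,y\}\in E}\E(X_t(x)-X_t(y))^2=\frac12\E\langle X_t,(I-P)X_t\rangle ,
\end{equation}
together with $\E_ve^{-L(0,t)}=\E_v\|X_t\|_2^2$.
\end{proof}

The next lemma converts information on $L$ into information on $\Delta$. Part (a) is a first-moment form of \cite[Proposition 3.2]{YZ}.

\begin{lemma}\label{lem:L1}
Let $G$ be finite.
\begin{itemize}
\item[(a)] For $y,s\ge0$, put $\pi:=\P_v[L(0,t)<\log n-y]$. Then
\[
\bar\Delta_t(v)\ge2\pi-2e^{-y},\qquad\bar\Delta_{t+s}(v)\le2\pi+e^{y/2-(1-\lambda)s/4}.
\]
\item[(b)] For $0\le s\le t$ and $z\in\R$,
\[
\E_v|\Delta_t-z|\le2e^{-(1-\lambda)s/4}+|\bar\Delta_t(v)-z|+2\sum_up_s(v,u)|\bar\Delta_{t-s}(u)-z| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) At most $ne^{-y}$ vertices have $X_t(u)>e^y/n$, and their expected total mass is $\pi$. This gives the first bound. By linearity, this mass contributes at most $2\pi$ to $\bar\Delta_{t+s}(v)$. The rest of the profile has squared $\ell^2$ norm at most $e^y/n$. Apply Lemma~\ref{lem:basic}(c) and Cauchy--Schwarz to it.

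(b) Let $Y$ be the conditional mean of $\Delta_t$ given the rings up to time $s$. Adding a ring on $\{x,y\}$ at time $r$ changes $\Delta_t$ by at most $|X_{r-}(x)-X_{r-}(y)|$, since averaging contracts $\ell^1$. The Poincar\'e inequality for Poisson processes bounds a variance by the integral of the mean squared effect of adding one point \cite[Theorem 18.7]{LaP}. With \eqref{eq:diss}, it gives
\[
\E(\Delta_t-Y)^2\le2\,\E\|X_s-\one/n\|_2^2\le2e^{-(1-\lambda)s/2}.
\]
By convexity, $Y\le Z:=\sum_uX_s(u)\bar\Delta_{t-s}(u)$. Hence
\[
\E|Y-z|\le\E(Z-Y)+\E|Z-z|\le|\E Y-z|+2\E|Z-z|,
\]
and the claim follows.
\end{proof}

For $\cS\subset E$, let $w^\cS$ be the kernel obtained by using only the clocks of $\cS$. Let $N^\cS(t)$ count the rings of $W$ in $(0,t]$ on edges \emph{outside} $\cS$.

\begin{lemma}\label{lem:restrict}
Let $G$ and $G'$ be $d$-regular graphs that share a subgraph with edge set $\cS$, containing $v$. Couple their clocks to agree on $\cS$. Then their kernels satisfy
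\[
\E\|w_{0,t}(v,\cdot)-w'_{0,t}(v,\cdot)\|_1\le4\,\P_v[N^\cS(t)\ge1].
\]
\end{lemma}

\begin{proof}
A path with no ring outside $\cS$ has the same weight in $w$ and in $w^\cS$. The expected total weight of such paths is $\P_v[N^\cS(t)=0]$. Hence $\E\|w_{0,t}(v,\cdot)-w^\cS_{0,t}(v,\cdot)\|_1\le2\P_v[N^\cS(t)\ge1]$. This probability is the same in $G'$, because in both graphs a ring outside $\cS$ occurs at rate $1-\deg_\cS(W_r)/d$.
\end{proof}

\section{Localization of polymers}\label{sec:loc}

\begin{definition}\label{def:adm}
Fix $\lambda\in(0,1)$, $T_0>0$ and $\kappa_0<h(\lambda)$. A graph is \emph{admissible} if $\lambda(G)\le\lambda$ and $H_{T_0}(v)\le\kappa_0T_0$ for all $v$. A sequence is admissible if all but finitely many of its members are, with the same parameters.
\end{definition}

Since $H_t(v)\le t\log2$, every sequence with $\limsup\lambda(G_n)<\lambda_*$ is admissible. In this section $G$ is admissible, and we fix $\kappa_0<\kappa_1<\kappa_2<h(\lambda)$. A time $t$ is \emph{short} if $t\le\log n/\kappa_2$. On the tree, all times are short.

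\begin{lemma}\label{lem:lq}
There is $\epsilon\in(0,1)$ such that, for all $u$ and $s$,
\[
\sum_xp_s(u,x)^{1+\epsilon}\le C(e^{-\epsilon\kappa_2s}+n^{-\epsilon}),\qquad\P_u[L(0,s)>\kappa_1s]\le Ce^{-cs}.
\]
\end{lemma}

\begin{proof}
Write $q=1+\epsilon$, $\theta=(2-q)/q$ and $\lambda=1/\cosh z_0$, so that $h(\lambda)=z_0\tanh z_0$. The map $\cosh z\mapsto\cosh\theta z$ is concave, because $\sinh(\theta z)/\sinh z$ decreases for $z>0$. Its tangent at $z_0$ gives $\cosh\theta z\le A\cosh z+B$, with equality at $z_0$. Here $0\le A\le1$, and taking $z=0$ shows that $B\ge0$. Substituting $z=\frac q2\log(x/y)$ gives
\[
\tfrac12(x^{q-1}y+xy^{q-1})\le\tfrac A2(x^q+y^q)+B(xy)^{q/2},\qquad x,y>0 .
\]
Let $f=p_s(u,\cdot)$ and $F(s)=\sum f^q$. We use the symmetry of $P$, then \eqref{eq:spec} for $f^{q/2}$, and $\sum f^{q/2}\le n^{1-q/2}$. This gives
\[
\langle f^{q-1},Pf\rangle\le(A+B\lambda)F+Bn^{-\epsilon},\qquad A+B\lambda=\frac{\cosh\theta z_0}{\cosh z_0}.
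\]
Since $F'=\frac q2(\langle f^{q-1},Pf\rangle-F)$, we get $F'\le-\psi F+Bn^{-\epsilon}$, where
\[
\psi=\frac q2\Big(1-\frac{\cosh\theta z_0}{\cosh z_0}\Big)=\epsilon h(\lambda)+O(\epsilon^2).
\]
For small $\epsilon$ we have $\psi\ge\epsilon\kappa_2$, which proves the first bound.

For the second bound, $L(0,s)$ is at most the sum of $L$ over consecutive blocks of length $T_0$. Given the past, each full block has mean at most $\kappa_0T_0$, and each block is dominated by a Poisson variable of mean $T_0$. Chernoff's bound applies.
\end{proof}

We now compare $W$ with another path $\gamma$ on $[0,t]$ that has the same endpoints. The first and last rings of $W$ in $(0,t]$ are also rings of $\gamma$. Let $b<b'$ be the times of two consecutive common rings. If the paths are at the same vertex at some time in $[b,b')$, then the previous and the next ring at that vertex are common. In that case they agree throughout $[b,b')$, and $W$ has no ring in $(b,b')$. Otherwise we call $(b,b')$ a \emph{gap} of $\gamma$. Every $\gamma\ne W$ has a gap.

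Below, sums over $b<b'$ run over pairs of ring times of $W$. For such a pair, let $\bar W_b$ and $\bar W_{b'-}$ be the endpoints of the two ringing edges other than $W_b$ and $W_{b'-}$. Let $D_{b,b'}$ be the total weight of the paths on $[b,b')$ from $\bar W_b$ to $\bar W_{b'-}$ that share no ring with $W$ in $(b,b')$. Put $w^\circ_{b,b'}:=w_{b,b'-}(W_b,W_{b'-})$. The next lemma does not use admissibility.

\begin{lemma}\label{lem:gap}
The paths with the gap $(b,b')$ have total weight at most
\begin{equation}\label{eq:gapweight}
D_{b,b'}\min\{1,\ X_t(W_t)/w^\circ_{b,b'}\}.
\end{equation}
Moreover, let $I$ be a measurable set of pairs of times, $\mathcal A$ a measurable set of trajectories, and $0<\epsilon\le1$. Writing $s=b'-b$, we have
\begin{equation}\label{eq:palm1}
\E_v\sum_{(b,b')\in I}\one[w^\circ_{b,b'}<e^{-\kappa_1s}]\le\iint_I\sup_u\P_u[L(0,s)>\kappa_1s]\dd b\dd b',
\end{equation}
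\begin{multline}\label{eq:palm2}
\E_v\sum_{(b,b')\in I}\one\big[W_{b+\cdot}|_{[0,s)}\in\mathcal A\big]D_{b,b'}^\epsilon\\
\le\iint_I\sup_{u,u'}\sum_{x,x'}\P_u\big[W|_{[0,s)}\in\mathcal A,\,W_s=x\big]P(x,x')p_s(u',x')^\epsilon\dd b\dd b'.
\end{multline}
\end{lemma}

\begin{proof}
The weight up to and including the ring at $b$ is the same at both endpoints of that edge; call it $w_-\le1$. Likewise, the weight from just before the ring at $b'$ to $(W_t,t)$ is the same from both endpoints; call it $w_+\le1$. The paths in question weigh at most $w_-D_{b,b'}w_+$, while $w_-w^\circ_{b,b'}w_+\le X_t(W_t)$. This gives \eqref{eq:gapweight}.

Rings of $W$ occur at rate at most one. A ring on the edge from the current vertex $x$ to a neighbor $x'$ occurs at rate $P(x,x')$. Apply the strong Markov property at $b$, and the compensation formula to the sum over $b'$. This proves \eqref{eq:palm1}. It also reduces \eqref{eq:palm2}, by conditional Jensen, to the following claim. For $u\ne u'$, let $D$ be the weight of the paths from $(u',0)$ to $(x',s)$ that share no ring with $W$. Then $\E_u[D\mid W|_{[0,s]}]\le p_s(u',x')$.

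To prove the claim, run two walks from $u$ and $u'$, independent given $\Pi$, and kill them at their first common ring. Each crosses every edge not joining the two walks at rate $1/(2d)$. While they are adjacent, they are killed at rate $1/d$. Two independent random walks killed upon meeting have exactly the same rates. So the law of the surviving pair of trajectories is dominated by the product law, which is the claim.
\end{proof}

Given $\Pi$ and $W$, let $W'$ be a path on $[0,t]$ from $W_0$ to $W_t$, chosen with probability proportional to its weight. Given $(\Pi,W_t)$, the paths $W|_{[0,t]}$ and $W'$ are independent and identically distributed.

\begin{prop}\label{prop:meet}
For $0\le r<r'\le t$, let $\mathcal B$ be the event that $W$ and $W'$ have no common ring in $(r,r']$. For $y\ge0$,
\[
\P_v[\mathcal B,\ L(0,t)\le\log n-y]\le Ce^{-c(r'-r)}+Ct^2e^{-cy}.
\]
If $t$ is short, then $\P_v[\mathcal B]\le Ce^{-c(r'-r)}$.
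\end{prop}

\begin{proof}
We have $\P_v[N(r,r')=0]\le e^{-c(r'-r)}$. Outside this event, $\mathcal B$ forces $W'$ to have a gap in $I:=[0,r]\times(r',t]$. Put $\vartheta(s):=\max\{e^{-\kappa_1s},e^y/n\}$, with $s=b'-b$ as before. On the event $X_t(W_t)\ge e^y/n$, the bound \eqref{eq:gapweight} shows that the conditional probability of the gap $(b,b')$ is at most
\[
\min\Big\{1,\frac{D_{b,b'}}{\max\{w^\circ_{b,b'},X_t(W_t)\}}\Big\}\le\one[w^\circ_{b,b'}<e^{-\kappa_1s}]+\Big(\frac{D_{b,b'}}{\vartheta(s)}\Big)^{\epsilon}.
\]
By H\"older's inequality,
\[
\sum_{x,x'}p_s(u,x)P(x,x')p_s(u',x')^\epsilon\le\sup_u\sum_xp_s(u,x)^{1+\epsilon}.
\]
The weight $\vartheta(s)^{-\epsilon}$ is deterministic, so it can be inserted on both sides of \eqref{eq:palm2}. Lemmas~\ref{lem:lq} and~\ref{lem:gap} then bound the expected sum over $I$ by
\[
C\iint_I\big(e^{-cs}+e^{-\epsilon(\kappa_2-\kappa_1)s}+e^{-\epsilon y}\big)\dd b\dd b'\le Ce^{-c(r'-r)}+Ct^2e^{-\epsilon y}.
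\]
If $t$ is short, take $\vartheta(s)=e^{-\kappa_1s}$ instead, and use $n^{-\epsilon}\le e^{-\epsilon\kappa_2s}$.
\end{proof}

The effect of the distant past on $J$ is measured by
\[
\xi(r,r',t):=J(0,r',t)-J(r,r',t)=L(0,r')+L(r,t)-L(0,t)-L(r,r').
\]

\begin{lemma}\label{lem:forget}
For $0\le r<r'\le t$, $y\ge0$ and $0<\eta\le1$,
\begin{equation}\label{eq:forget}
\P_v\big[|\xi(r,r',t)|>\eta,\ L(0,t)\le\log n-y\big]\le C\eta^{-1}\big(e^{-c(r'-r)}+t^2e^{-cy}\big).
\end{equation}
If $t$ is short, then $\P_v[|\xi(r,r',t)|>\eta]\le C\eta^{-1}e^{-c(r'-r)}$, and for all $s\le t$ and $x\ge0$,
\begin{equation}\label{eq:junction}
\P_v[J(0,s,t)>x]\le Ce^{-cx}.
\end{equation}
\end{lemma}

\begin{proof}
Condition on $(\Pi,W_t)$, which determines $L(0,t)$. Let $\mu$ be the law of $(W_r,W_{r'})$, and let $\nu$ be the law of $(W_r,W'_{r'})$, the product of the marginals of $\mu$. The composition law shows that $\nu/\mu=e^{-\xi}$ at the point $(W_r,W_{r'})$.

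On $\mathcal B^c$, exchange the tails of the two paths at their first common ring in $(r,r']$. This involution preserves the product of the weights, so $\|\mu-\nu\|_1\le2\P[\mathcal B\mid\Pi,W_t]$. Therefore
\[
\E\big[|1-e^{-\xi}|\,\big|\,\Pi,W_t\big]\le2\P[\mathcal B\mid\Pi,W_t].
\]
Markov's inequality and Proposition~\ref{prop:meet} give both bounds on $\xi$.

For \eqref{eq:junction}, let $x\ge4$, $s>0$ and $r=\max\{s-x/4,0\}$. Then
\[
J(0,s,t)\le\xi(r,s,t)+N(r,s)\log2+\big(L(s,t)-L(r,t)\big),
\]
and $\xi(r,s,t)=0$ if $r=0$. The three terms exceed $1$, $x/2$ and $x/4$, respectively, with probability at most $Ce^{-cx}$. This follows from the bound just proved, a Poisson tail bound, and Lemma~\ref{lem:basic}(b).
\end{proof}

Applying \eqref{eq:junction} at each multiple of $K$, we obtain, for short $s$ and $1\le K\le s$,
\begin{equation}\label{eq:blocks}
\Big|H_s(u)-\sum_{0\le i<\lfloor s/K\rfloor}\E_uH_K(W_{iK})\Big|\le Cs/K+K .
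\end{equation}

\section{A local criterion for the Gaussian profile}\label{sec:crit}

Let $(G_n)$ be an admissible sequence of finite graphs, and put
\[
\ell:=\lceil(\log\log n)^2\rceil .
\]
Thus $e^{-c\ell}$ is smaller than every power of $1/\log n$. For $j\ge1$, define
\[
U_j:=W_{(j-1)\ell},\qquad L_j:=L((j-1)\ell,j\ell),\qquad J_j:=J((j-1)\ell,j\ell,(j+1)\ell),
\]
and set $S_k:=\sum_{j\le k}L_j-\sum_{j<k}J_j$.

\begin{prop}\label{prop:sum}
With $\P_v$-probability $1-o(1)$, uniformly in $v$,
\[
\big|\min\{L(0,k\ell),\log n\}-\min\{S_k,\log n\}\big|\le3\ell\qquad\text{for all }1\le k\le\log n.
\]
\end{prop}

\begin{proof}
Let $\xi_j=\xi((j-1)\ell,j\ell,(j+1)\ell)$. Telescoping gives $L(0,k\ell)=S_k-\sum_{j<k}\xi_j$. By Lemmas~\ref{lem:basic} and~\ref{lem:forget} and a union bound, the following hold with probability $1-o(1)$ for all indices up to $\log n$:
\begin{itemize}
\item $J_j\le c\ell\le L_{j+1}$, so that $S_k$ is non-decreasing, and also $L_j\le\ell$;
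\item $L(0,k\ell)\ge L(0,j\ell)-\ell$ whenever $k\ge j$;
\item $|\xi_j|\le1/\log n$ whenever $L(0,(j+1)\ell)\le\log n-\ell$.
\end{itemize}
Let $k_*$ be the first $k$ with $L(0,k\ell)>\log n-\ell$. For $k<k_*$, we have $|L(0,k\ell)-S_k|\le1$. For $k\ge k_*$, we have $L(0,k\ell)\ge\log n-2\ell$, and
\[
S_k\ge S_{k_*-1}\ge L(0,k_*\ell)-L_{k_*}-1\ge\log n-2\ell-1 .\qedhere
\]
\end{proof}

Define the local mean and variance
\[
\sfm(u):=\E_u[L_1-J_1]=H_{2\ell}(u)-\E_uH_\ell(W_\ell),\qquad\sfv(u):=\Var_u(L_1).
\]
They are $O(\ell)$ and $O(\ell^2)$, respectively. We have
\begin{equation}\label{eq:decomp}
S_k=\sum_{j\le k}\sfm(U_j)+M_k+Z_k,\qquad M_k:=\sum_{j\le k}\big(L_j-H_\ell(U_j)\big),\qquad\E_vZ_k^2\le Ck .
\end{equation}
Here $M$ is a martingale and $Z_k=J_k-\sum_{j\le k}(J_j-\E[J_j\mid\cF_{(j-1)\ell}])$. The summands of $Z_k$ have bounded second moments by \eqref{eq:junction}, and they are orthogonal when their indices differ by at least two.

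\begin{prop}\label{prop:crit}
Let $\kappa_n,\sigma_n$ be bounded away from $0$ and $\infty$. Fix $a$, let $k_n=\lfloor\tau_n(a)/\ell\rfloor$, and put
\[
\mathcal E(v):=\frac{\E_v\big|\sum_{j\le k_n}(\sfm(U_j)-\kappa_n\ell)\big|}{\sqrt{\log n}}+\frac{\E_v\big|\sum_{j\le k_n}(\sfv(U_j)-\sigma_n^2\ell)\big|}{\log n}.
\]
If $\max_v\mathcal E(v)\to0$, then $\max_v\Err_a(v;\kappa_n,\sigma_n)\to0$. The same holds with both maxima replaced by averages over $v$.
\end{prop}

\begin{proof}
Take vertices $v_n$ with $\mathcal E(v_n)\to0$, and any $k=k_n+O(\ell)$. Replacing $k_n$ by $k$ changes $\mathcal E$ by $o(1)$. The conditional variances of the increments of $M_k$ therefore sum to $(1+o(1))\sigma_n^2k\ell$ in probability. Their fourth moments sum to $O(k\ell^4)=o((\log n)^2)$. The martingale central limit theorem \cite[Corollary 3.1]{HH} applies. Since $k=o(\log n)$, the term $Z_k$ in \eqref{eq:decomp} is negligible. Hence
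\[
\frac{S_k-\kappa_nk\ell}{\sigma_n\sqrt{k\ell}}\longrightarrow\mathcal N(0,1)\quad\text{in distribution}.
\]
By Proposition~\ref{prop:sum}, $\P_{v_n}[L(0,k\ell)<\log n-4\ell]\to\Phi(-a)$.

Apply Lemma~\ref{lem:L1}(a) with $y=4\ell$. Use $k=k_n+1$ for the lower bound, and $k=k_n-1-\ell$, $s=\ell^2$ for the upper bound. By monotonicity, $\bar\Delta_t(v_n)\to2\Phi(-a)$ for both $t=\tau_n(a)$ and $t=\tau_n(a)-\ell$.

This convergence is thus uniform on any sets of vertices on which $\mathcal E\to0$ uniformly. In the first case we take all vertices, and in the second we can take $(1-o(1))n$ of them. Lemma~\ref{lem:L1}(b) with $s=\ell$ finishes the proof. In the second case we also use that $p_\ell$ is doubly stochastic.
\end{proof}

Much less is needed for cutoff alone.

\begin{lemma}\label{lem:first}
Suppose that $\kappa>0$ and
\[
\liminf_{K\to\infty}\limsup_{n\to\infty}\max_u|H_K(u)/K-\kappa|=0 .
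\]
Then there is cutoff at $\log n/\kappa$ from every vertex.
\end{lemma}

\begin{proof}
By \eqref{eq:blocks}, $\sfm(u)=(\kappa+o(1))\ell$ uniformly in $u$. Also $\E M_k^2\le Ck\ell^2$. So \eqref{eq:decomp} gives $S_k/(k\ell)\to\kappa$ in probability when $k\ell$ is of order $\log n$. Conclude by Proposition~\ref{prop:sum} and Lemma~\ref{lem:L1}(a).
\end{proof}

\section{Gaussian cutoff on general graphs}\label{sec:gen}

\subsection{Proof of Theorem~\ref{thm:gen}}

We assume only that $(G_n)$ is admissible. In this subsection $W_0$ is uniform, so $W$ is stationary. Write $\bar H_t=\frac1n\sum_uH_t(u)$, and define
\begin{equation}\label{eq:const}
\kappa_n:=\frac1{n\ell}\sum_u\sfm(u)=\frac{\bar H_{2\ell}-\bar H_\ell}{\ell},\qquad\sigma_n^2:=\frac1{n\ell}\sum_u\sfv(u).
\end{equation}
By Lemma~\ref{lem:basic}(c) and Jensen's inequality, $\bar H_K\ge cK-C$ for $K\le\ell$. With \eqref{eq:junction}, this gives
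\begin{equation}\label{eq:growth}
cK-C\le\bar H_{r+K}-\bar H_r\le K\log2,\qquad 0\le r,K\le\ell .
\end{equation}
In particular, $c\le\kappa_n\le\log2$ for large $n$.

\smallskip\noindent\textbf{Step 1: the local mean varies little.}
Let $r\ge1$. Lemma~\ref{lem:basic}(a,b) and Jensen's inequality show that $H_r-H_{r-1}$ and $H_r-p_1H_{r-1}$ both take values in $[0,\log2]$. Hence $\|(I-p_1)H_r\|_\infty\le2\log2$. The spectral gap gives
\begin{equation}\label{eq:varH}
\Var\big(H_r(W_0)\big)\le C\qquad\text{for all }r\ge0,
\end{equation}
the case $r<1$ being trivial. Since $0\le\E_uJ_1\le C$, also $\Var(\sfm(W_0))\le C$.

By the spectral gap again, $\Var(\sum_{j\le k}f(U_j))\le Ck\Var(f(W_0))$ for any function $f$. Take $k=O(\log n/\ell)$. For $f=\sfm$ this variance is $o(\log n)$, and for $f=\sfv$ it is $O(\ell^3\log n)$. So the average of $\mathcal E(v)$ tends to zero. By Proposition~\ref{prop:crit}, it remains to bound $\sigma_n$.

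\smallskip\noindent\textbf{Step 2: upper bound on $\sigma_n$.}
For $0\le s\le\ell$, consider the martingale
\[
Q_s:=\E[L(0,\ell)\mid\cF_s]=L(0,s)+H_{\ell-s}(W_s)-\E[J(0,s,\ell)\mid\cF_s].
\]
It satisfies $\E(Q_\ell-Q_0)^2=\sigma_n^2\ell$. Each of the three terms has unit-time increments bounded in $L^2$. For the first, use Lemma~\ref{lem:basic}(a,b). For the second, use \eqref{eq:growth} and \eqref{eq:varH}. For the third, use \eqref{eq:junction}. Thus $\sigma_n\le C$.

\smallskip\noindent\textbf{Step 3: lower bound on $\sigma_n$.}
For $s+K\le\ell$, define the $\cF_s$-measurable variable
\[
Y:=H_{\ell-s}(W_s)-H_{\ell-s-K}(W_s)-\E[J(0,s,\ell)\mid\cF_s].
\]
By \eqref{eq:growth} and \eqref{eq:junction}, we can fix a constant $K$ such that $\E Y\ge1$ for all such $s$. Given $\cF_s$, the event $N(s,s+K)=0$ has probability at least $e^{-K}$. On it, neither the walk nor the mass at its position changes, so $Q_{s+K}-Q_s\le-Y$. Hence
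\[
\E(Q_{s+K}-Q_s)^2\ge e^{-K}\,\E\big[\max\{Y,0\}^2\big]\ge e^{-K}.
\]
Summing over $\lfloor\ell/K\rfloor$ disjoint intervals gives $\sigma_n\ge c$. \qed

\subsection{Large degrees}

\begin{lemma}\label{lem:yule}
On any $d$-regular graph, including $\T_d$, and for $s\ge1$,
\[
|H_s(u)-s\log2|+\big|\Var_uL(0,s)-s(\log2)^2\big|\le Cs^2e^s/\sqrt d .
\]
\end{lemma}

\begin{proof}
The size of the support of $X_r$ is dominated by a rate-one Yule process, whose second moment is at most $2e^{2r}$. So the probability that some edge rings before time $s$ while both of its endpoints are in the support is at most $e^{2s}/d$. If this does not happen, every ring of $W$ halves the mass at $W$, and $L(0,s)=N(0,s)\log2$. Since $N(0,s)$ is Poisson with mean $s$, the claim follows from Lemma~\ref{lem:basic}(a) and Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
The first claim follows from Lemmas~\ref{lem:yule} and~\ref{lem:first}. If $d_n\ge\exp((\log\log n)^3)$, then Lemma~\ref{lem:yule} gives, uniformly in $u$,
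\begin{equation}\label{eq:larged}
|\sfm(u)-\ell\log2|+|\sfv(u)-\ell(\log2)^2|\le Ce^{-\ell}.
\end{equation}
Proposition~\ref{prop:crit} then applies.
\end{proof}

\section{From the tree to Ramanujan and random regular graphs}\label{sec:tree}

\subsection{Comparison with the tree}

A superscript $\T$ marks quantities computed on $\T_d$. The constants in this subsection are absolute.

\begin{lemma}\label{lem:treeconst}
The numbers $\kappa_*(d)$ and $\sigma(d)$ are bounded away from $0$ and $\infty$, and $\sigma(d)\to\log2$ as $d\to\infty$. Moreover,
\[
|\sfm^\T-\kappa_*(d)\ell|\le Ce^{-c\ell},\qquad|\sfv^\T-\sigma(d)^2\ell|\le C\sqrt\ell .
\]
\end{lemma}

\begin{proof}
For $d\ge8$ we have $\rho_d\le\rho_8<\lambda_*$, so these trees are admissible with common parameters. The five remaining trees are admissible because $\kappa_*(d)<h(\rho_d)$, by \eqref{eq:YZ}. Thus Section~\ref{sec:loc} applies uniformly in $d$.

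With $\xi_j$ as in Proposition~\ref{prop:sum}, we have $H^\T_{(j+1)\ell}-H^\T_{j\ell}=\sfm^\T-\E\xi_j$. By Lemma~\ref{lem:forget}, $\E\xi_j^2\le C$ and $\P[|\xi_j|>\eta]\le C\eta^{-1}e^{-c\ell}$. Taking $\eta=e^{-c\ell/2}$ and using Cauchy--Schwarz gives $\E|\xi_j|\le Ce^{-c\ell}$, with a smaller $c$. Averaging over $j$ proves the bound on $\sfm^\T$.

Let $\varsigma(s)^2=\Var L(0,s)$. On the tree, $L(0,s)$ and $L(s,2s)$ are independent and identically distributed. So \eqref{eq:junction} gives $|\varsigma(2s)-\sqrt2\,\varsigma(s)|\le C$. Summing over dyadic scales, we get
\[
|\varsigma(s)/\sqrt s-\sigma(d)|\le C/\sqrt s
\]
for integers $s\ge1$. With Lemma~\ref{lem:yule}, this shows that $\sigma(d)\to\log2$. The remaining claims follow from this estimate and \eqref{eq:YZ}.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $G$ be $d$-regular, let $\cS\subset E$ be a forest, and let $s\ge1$. For every $u$,
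\[
|H_s(u)-H_s^\T|+\big|\Var_uL(0,s)-\Var^\T L(0,s)\big|\le Cs^2\,\E_uN^\cS(s)+Ce^{-cs}.
\]
\end{lemma}

\begin{proof}
Embed the component of $u$ in $\cS$ into $\T_d$, and apply Lemma~\ref{lem:restrict}. For a bounded Lipschitz function $\phi$, we have $\E_u\phi(L(0,s))=\E\sum_xF(w_{0,s}(u,x))$, where $F(z)=z\phi(-\log z)$. The function $F$ is Lipschitz on $[0,1]$ with constant $\|\phi\|_\infty+\|\phi'\|_\infty$. Take $\phi(x)=\min\{x,s\}$ and its square. Removing the truncation costs $Ce^{-cs}$, because $L(0,s)\le N(0,s)\log2$ and $\log2<1$.
\end{proof}

\subsection{Forests that carry the walk}

We call a sequence of regular graphs \emph{tree-like up to time $T_n$} if, for all large $n$ and every $v$, some forest $\cS\subset E$ satisfies $\E_vN^\cS(T_n)\le C$. In this subsection we assume that
\begin{equation}\label{eq:drange}
3\le d\le\exp((\log\log n)^3).
\end{equation}

\begin{lemma}\label{lem:forest}
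Let $G$ be $d$-regular with $\lambda(G)\le(1+\eta)\rho_d$, where $\eta\ge0$. Let $n$ be large and $30\le T\le(\log n)^{2/3}$. For every $v$, there is a forest $\cS$ with $\E_vN^\cS(T)\le C(1+\eta T)$.
\end{lemma}

\begin{proof}
Let $f=T^{-1}\int_0^\infty e^{-s/T}p_s(v,\cdot)\dd s$. This is a positive probability vector, and it satisfies $Pf\le(1+2/T)f$. For an edge $e=\{x,y\}$, let $r_e\ge1$ be the ratio of the larger of $f(x),f(y)$ to the smaller. Put $\nu(e)=(f(x)+f(y))/d$, which is a probability measure on $E$. With $g(r):=2\sqrt r/(1+r)$, we have
\begin{equation}\label{eq:rayleigh}
\langle\sqrt f,P\sqrt f\rangle=\sum_e\nu(e)g(r_e).
\end{equation}
The function $g$ decreases on $[1,\infty)$, and $g(d-1)=\rho_d$.

\smallskip\noindent\textbf{Step 1: all edges.}
Let $r=\max_er_e$. At the lower endpoint of a maximizing edge, the inequality $Pf\le(1+2/T)f$ gives
\[
r+(d-1)/r\le d(1+2/T).
\]
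The left side equals $d$ at $r=d-1$, and has derivative at least $1/2$ for $r\ge d-1$. So $r\le(d-1)(1+6/T)$. Since $g(\beta r)\ge g(r)/\sqrt\beta$ for $\beta\ge1$, every edge has $g(r_e)\ge(1-3/T)\rho_d$.

\smallskip\noindent\textbf{Step 2: edges outside the forest.}
Order the vertices by the value of $f$, breaking ties arbitrarily. Join each vertex that has a higher neighbor to its highest neighbor, and let $\cS$ be the set of these edges. It is a forest, since the lowest vertex of a cycle would have chosen two edges.

Let $e=\{x,y\}\notin\cS$, with $y$ higher than $x$. Then $x$ has another neighbor at which $f$ is at least $f(y)$. So $2r_e\le d(1+2/T)$, and hence $r_e\le\frac45(d-1)$. It follows that
\[
\frac{g(r_e)}{\rho_d}\ge\frac{d\sqrt{4/5}}{1+\frac45(d-1)}\ge1.03 .
\]

\smallskip\noindent\textbf{Step 3: the spectral bound.}
Let $B$ be the ball of radius $R=\lfloor\frac12\log_dn\rfloor$ around $v$, so that $|B|\le2\sqrt n$. The number of jumps of $W$ before an independent exponential time of mean $T$ is geometric, which gives $f(B^c)\le(1+2/T)^{-R}$. Apply Cauchy--Schwarz on $B$ and on $B^c$. By \eqref{eq:drange}, for large $n$,
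\[
\frac1n\Big(\sum_x\sqrt{f(x)}\Big)^2\le\frac{2|B|}n+2f(B^c)\le\frac{\rho_d}T .
\]
By \eqref{eq:spec}, the quantity \eqref{eq:rayleigh} is thus at most $(1+\eta+1/T)\rho_d$. By Steps 1 and 2, it is at least $(1-3/T+0.03\,\nu(E\setminus\cS))\rho_d$. Hence $\nu(E\setminus\cS)\le C(\eta+1/T)$. Finally,
\[
\E_vN^\cS(T)=\int_0^T\sum_{\{x,y\}\notin\cS}\frac{p_s(v,x)+p_s(v,y)}d\dd s\le eT\,\nu(E\setminus\cS).\qedhere
\]
\end{proof}

For a uniformly random $d_n$-regular graph, we use the known bound
\begin{equation}\label{eq:randspec}
\lambda(G_n)\le\rho_{d_n}+o(1)\quad\text{with high probability}.
\end{equation}
For fixed degree this is Friedman's theorem \cite{Fri}. For $d_n\le n/2$, the nontrivial adjacency eigenvalues are $O(\sqrt{d_n})$ with high probability \cite{CGJ,TY}, which gives \eqref{eq:randspec} when $d_n\to\infty$. For $d_n>n/2$, apply the same result to the complement.

\begin{lemma}\label{lem:random}
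Under \eqref{eq:drange}, random $d$-regular graphs are, with high probability, tree-like up to time $T_n=(\log n)^{2/3}$.
\end{lemma}

\begin{proof}
Let $R=\lceil2T_n\rceil$. We first show that, with high probability, every ball of radius $R$ has at most one cycle.

Let $F$ be a set of $O(R)$ pairs of vertices, and let $uv\notin F$. In a graph containing $F\cup\{uv\}$, there are at least $nd-2|F|-2d(d+1)$ ways to switch $uv$ and a directed edge $xy\notin F$ to $ux$ and $vy$, keeping the graph simple. Each graph arises in at most $d^2$ ways. So $\P[uv\in E\mid F\subset E]\le2d/n$.

A ball with two cycles contains a tree on $j\le4R+1$ vertices together with two further edges. There are at most $4^j$ unlabeled trees on $j$ vertices. The expected number of such subgraphs is therefore at most
\[
\sum_{j\le4R+1}n^j4^jj^4(2d/n)^{j+1}=n^{-1+o(1)}.
\]

Now let $\cS$ be a spanning tree of the ball of radius $R$ around $v$. It omits at most one edge of the ball. By \eqref{eq:randspec}, $p_s(v,x)\le e^{-cs}+1/n$, so the expected number of rings of $W$ on that edge by time $T_n$ is bounded. Rings outside the ball require $N(0,T_n)>R$, and they contribute $o(1)$.
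\end{proof}

\subsection{Proof of Theorem~\ref{thm:ram}}

Passing to subsequences, we may assume that $d_n$ is constant or tends to infinity, and that \eqref{eq:drange} holds either for all $n$ or for none. We may also assume $\alpha\le2/3$. In case (ii), we take $\alpha=2/3$ and condition on a graph satisfying \eqref{eq:randspec} and, under \eqref{eq:drange}, the conclusion of Lemma~\ref{lem:random}. In all cases, $\lambda(G_n)\le\rho_{d_n}+o(1)$.

\smallskip\noindent\textbf{Step 1: admissibility and cutoff.}
If $d_n\to\infty$, then $\lambda(G_n)\le o(1)$. So the sequence is admissible, and cutoff follows from Theorem~\ref{thm:sharp}(a) and $\kappa_*(d_n)\to\log2$.

Suppose that $d_n=d$. By Lemma~\ref{lem:forest}, the graphs are tree-like up to some time $T_n\to\infty$. Fix an integer $s$ and let $K=s^3$. Lemma~\ref{lem:compare} gives, for large $n$ and all $v$,
\begin{equation}\label{eq:avg}
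\Big|\frac1K\sum_{0\le i<s^2}\E_vH_s(W_{is})-\frac{H_s^\T}s\Big|\le\frac Cs .
\end{equation}
By \eqref{eq:YZ}, we can choose $\lambda>\rho_d$ and $\kappa_0$ with $\kappa_*(d)<\kappa_0<h(\lambda)$. For $s$ large, \eqref{eq:avg} and $J\ge0$ give $H_K(v)\le\kappa_0K$. So the sequence is admissible.

We may now use \eqref{eq:blocks}. With \eqref{eq:avg}, it gives $|H_K(v)/K-H_s^\T/s|\le C/s$ for every fixed $s$ and all large $n$. Lemma~\ref{lem:first} yields cutoff at $\log n/\kappa_*(d)$. This proves the last assertion of the theorem.

\smallskip\noindent\textbf{Step 2: the profile.}
Put $\delta(u):=|\sfm(u)-\sfm^\T|+|\sfv(u)-\sfv^\T|$, and let $k=O(\log n/\ell)$. By Lemma~\ref{lem:treeconst} and Proposition~\ref{prop:crit}, it suffices to show that
\begin{equation}\label{eq:goal}
\max_v\E_v\sum_{j\le k}\delta(U_j)=o(\sqrt{\log n}).
\end{equation}
If \eqref{eq:drange} fails, this follows from \eqref{eq:larged}, applied to both $G_n$ and $\T_{d_n}$.

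Otherwise, the graphs are tree-like up to time $T_n=(\log n)^\alpha$, by Lemma~\ref{lem:forest} in case (i) and Lemma~\ref{lem:random} in case (ii). Let $\cS$ be the forest associated with $v$. Lemma~\ref{lem:compare} gives
\[
\delta(u)\le C\ell^2\,\E_uN^\cS(2\ell)+Ce^{-c\ell}.
\]
With $k_0=\lfloor T_n/\ell\rfloor-1$, the Markov property then gives
\[
\E_v\sum_{j\le k_0}\delta(U_j)\le C\ell^2\,\E_vN^\cS(T_n)+o(1)\le C\ell^2 .
\]
This is uniform in $v$, so we may restart after every $k_0$ blocks. The left side of \eqref{eq:goal} is therefore $O(\ell^2(\log n)^{1-\alpha})$. Since $\alpha>1/2$, the proof is complete. \qed

\section{Expanders without cutoff}\label{sec:ex}

Both constructions use the lower bound $\bar\Delta_t(v)\ge\|p_t(v,\cdot)-\one/n\|_1$, which is Jensen's inequality.

\subsection{Proof of Theorem~\ref{thm:sharp}(b)}

With $g$ as in Lemma~\ref{lem:forest}, choose $\beta>1$ such that $\lambda_*<g(\beta)<\lambda$. Then
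\[
h_0:=h(g(\beta))=\frac{\beta-1}{2(\beta+1)}\log\beta<\log2 .
\]
Fix $\delta>0$ with $(1+4\delta)h_0<(1-\delta)\log2$.

\smallskip\noindent\textbf{Construction.}
Let $G'$ be a $d$-regular graph on $n'$ vertices, where $d=(\log n')^2+O(1)$ is even and $\lambda(G')\le1/2$. Such graphs exist by \eqref{eq:randspec}. Take new layers $V_0,\dots,V_m$, with
\[
|V_i|=\lceil d^2\beta^i\rceil,\qquad m=\lfloor(1-\delta)\log_\beta n'\rfloor .
\]
Their union $U$ has size $(n')^{1-\delta+o(1)}$.

Put $d_+=\lfloor\beta(d-\log n')/(\beta+1)\rfloor$. For $i<m$, join each vertex of $V_i$ to $d_+$ vertices of $V_{i+1}$, running cyclically through $V_{i+1}$. Each vertex of $V_{i+1}$ then has $d_+/\beta+O(1)$ neighbors in $V_i$. A vertex in an inner layer lacks $\log n'+O(1)$ edges to reach degree $d$, and a vertex in $V_0\cup V_m$ lacks more.

The total deficiency is even and $o(n')$, and $G'$ has a matching with at least $n'/4$ edges. Delete from $G'$ a matching with one endpoint for each missing edge, and attach the missing edges to these endpoints. The result is a simple $d$-regular graph $G$ on $n\sim n'$ vertices.

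The adjacency matrix of $U$ is block tridiagonal, with norm at most
\[
2\sqrt{d_+(d_+/\beta+O(1))}=(g(\beta)+o(1))d .
\]
The attaching edges form disjoint stars. Together with the deleted matching, they are a perturbation of norm at most $\sqrt d+1$. Weyl's inequality gives $\lambda(G)\le g(\beta)+o(1)\le\lambda$.

\smallskip\noindent\textbf{Lower bound.}
Start in $V_0$. In the inner layers, the layer index of $W$ increases at rate $\frac{\beta}{2(\beta+1)}+o(1)$ and decreases at rate $\frac1{2(\beta+1)}+o(1)$. The walk leaves $U$ at rate $O(1/\log n)$. At this speed, reaching $V_m$ takes longer than $(1+4\delta)\log_2n$. So, with probability at least $c$, the walk enters $V_1$ and stays in the inner layers until time $t=(1+3\delta)\log_2n$. Since $|U|=o(n)$, we get $\max_v\bar\Delta_t(v)\ge c$.

\smallskip\noindent\textbf{Upper bound.}
Let $\cS$ consist of the edges of $G'$ that were not deleted. Each $u\notin U$ meets at most one edge outside $\cS$. So $\P_u[N^\cS(t)\ge1]\le t/d=o(1)$ for $t=O(\log n)$. Lemma~\ref{lem:restrict}, and Theorem~\ref{thm:sharp}(a) for $G'$, give
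\[
\max_{u\notin U}\bar\Delta_{(1+\delta)\log_2n}(u)\to0 .
\]
From every vertex of $U$, the walk leaves $U$ at rate at least $c/\log n$. Hence, at time $s=\delta\log_2n$, we have $\P_v[W_s\notin U]\ge c$ for all $v$. By convexity, $\bar\Delta_{s+t}(v)\le\sum_up_s(v,u)\bar\Delta_t(u)$. Therefore $\max_v\bar\Delta_{(1+2\delta)\log_2n}(v)\le2-c$. \qed

\subsection{Proof of Theorem~\ref{thm:cayley}}

\noindent\textbf{Construction.}
For large primes $q\equiv1\pmod{20}$, the group $\mathrm{PSL}_2(\mathbb F_q)$ has a $6$-regular Ramanujan Cayley graph \cite{LPS}. Call its generating set $\Sigma$. Let $\Gamma=\mathrm{PSL}_2(\mathbb F_q)\times\mathbb Z/M\mathbb Z$, with $M\sim n^{0.01}$ and $n=|\Gamma|$.

Let $\mathcal R$ consist of $\lfloor M/\log n\rfloor$ independent uniform elements of $\Gamma$ and their inverses. With high probability, these elements are distinct and lie outside $\Sigma\times\mathbb Z/M\mathbb Z$. By the quantitative Alon--Roichman theorem \cite{AR,CM}, with high probability the transition matrix of $\mathcal R$ has norm at most $C\sqrt{\log n/|\mathcal R|}\le n^{-0.004}$ on mean-zero functions. Fix such a set.

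Let $G$ be the Cayley graph generated by $(\Sigma\times\mathbb Z/M\mathbb Z)\cup\mathcal R$. Then $\lambda(G)\le\rho_6+o(1)<3/4$. The $\mathcal R$-jumps of $W$ form a Poisson process with rate of order $1/\log n$.

\smallskip\noindent\textbf{Lower bound.}
Let $t=1.2\log_2n$. With probability at least $c$, there is no $\mathcal R$-jump by time $t$. In that case the first coordinate of $W$ is a projected walk on $\T_6$, whose speed is $1/3+o(1)$. So, with probability at least $c$, the vertex $W_t$ lies in a fixed set of size $5^{t/3+o(t)}M\le n^{0.95}$. Hence $\bar\Delta_t(v)\ge c$.

\smallskip\noindent\textbf{Upper bound.}
Let $t=1.1\log_2n$ and $t_0=10^{-3}\log n$. Let $\mathcal G$ be the event that $N(0,t)\ge\log_2n$, and that every subinterval of $[0,t]$ of length $t_0$ contains at least $300$ $\mathcal R$-jumps and at most $2t_0$ rings of $W$. The condition on $\mathcal R$-jumps has probability bounded below, and the other two hold with high probability. So $\P[\mathcal G]\ge c$.

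On $\mathcal G$, we have $w^\circ_{b,b'}\ge n^{-0.002}$ whenever $b'-b\le t_0$. Every path other than $W$ has a gap, so \eqref{eq:gapweight} gives, on $\mathcal G$,
\begin{equation}\label{eq:last}
X_t(W_t)\le\frac1n+n^{0.002}X_t(W_t)\sum_{b<b'\le t}D_{b,b'}+\sum_{b<b'\le t}\one[\mathcal A_{b,b'}]D_{b,b'},
\end{equation}
where $\mathcal A_{b,b'}$ is the event that $(b,b')$ contains at least $300$ $\mathcal R$-jumps.

We apply \eqref{eq:palm2} with $\epsilon=1$. Since $P(x,x')\le1/d$, the first sum has mean at most $t^2/d=n^{-0.01+o(1)}$. Given any sequence of jump types that includes $300$ $\mathcal R$-jumps, the endpoint of the walk has law at most $1/n+n^{-1.2}\le2/n$ at every vertex. So the second sum has mean at most $2t^2/n$.

By Markov's inequality, outside an event of probability $o(1)$, the middle term of \eqref{eq:last} is at most $X_t(W_t)/2$ and the last term is at most $(\log n)^3/n$. Thus
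\[
\P_v[L(0,t)\ge\log n-4\log\log n]\ge c .
\]
Lemma~\ref{lem:L1}(a) now gives $\bar\Delta_{1.15\log_2n}(v)\le2-c$. Together with the lower bound, this shows that there is no cutoff. \qed

\end{document}
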